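# Multifractal structure of the level sets of multifractional Brownian sheets and other Gaussian fields

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a real-valued multifractional Brownian sheet with $N\ge2$ parameters, and put $Q(t)=\sum_\ell 1/H_\ell(t)$. We show that the local time of $X$ at level $x$ in a small ball around $t$ equals $\Delta^{Q(t)-1+o(1)}$, where $\Delta$ is the distance from $x$ to the nearer extreme value of $X$ in the ball. The estimate is uniform over all balls and levels. From it we obtain the exact multifractal spectrum of every level set, and the structure function of each fixed level set. For real-valued sheets this answers a question of Meerschaert, Wu and Xiao. The proofs need only a one-sided form of local non-determinism, and apply also to the Brownian sheet, Lévy's fractional Brownian motion and the stochastic heat equation.

## 1. Introduction

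Lévy's fractional Brownian motion (fBm) of index $\alpha\in(0,1)$ is the centered Gaussian field on $\mathbb R^N$ that vanishes at the origin and has increments of variance $|t-s|^{2\alpha}$. A fractional Brownian sheet has instead one index for each coordinate direction. Ayache and Léger [1] and Herbin [7] let these indices depend on the position, and obtained multifractional Brownian sheets (mfBs). We use the version of Meerschaert, Wu and Xiao [12],
$$X(t)=\int_{\mathbb R^N}\prod_{\ell=1}^N\big[(t_\ell-s_\ell)_+^{H_\ell(t)-1/2}-(-s_\ell)_+^{H_\ell(t)-1/2}\big]\,W(ds).\tag{1.1}$$
Here $H$ satisfies their Condition A: $0<\alpha\le H_\ell\le K_\ell<1$, and $H$ is locally Lipschitz for the metric $\sum_\ell|s_\ell-t_\ell|^{K_\ell}$.

The level set $\Gamma_x=X^{-1}(x)$ carries a natural measure, the local time $L(x,\cdot)$. Since the work of Berman [3] and Pitt [18], local non-determinism has given sharp upper bounds for this measure and has described it at typical points. See Monrad and Pitt [16], Ayache, Wu and Xiao [2], Lee [10] and Lee and Xiao [11]. Meerschaert, Wu and Xiao computed the dimension of $\Gamma_x$ for mfBs. They ended by asking whether these level sets are multifractal, and how their structure functions are determined by $H$ [12, Remark 5.4].

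An answer requires *lower* bounds for $L(x,\cdot)$ at all points and scales, which the moment method does not provide. The spectra of this kind known to us rest on the Markov property. Dolgopyat and Sidorov [4] and Hu and Taylor [8] treated the zero set of Brownian motion, which is the closed range of a subordinator. Klenke and Mörters [9] treated intersections of Brownian paths. For one-parameter fBm, Mönch [14] found the lower tail of the local time at zero. We know of no spectrum for fBm or for the Brownian sheet.

We work in the following setting. Let $T\subset\mathbb R^N$ be an open rectangle, with $N\ge2$. Let $X$ be a continuous, centered, real Gaussian field on $T$, with canonical metric $d_X(s,t)=\|X(s)-X(t)\|_2$. Let $H:T\to(0,1)^N$ be continuous. We assume **Condition B**: for each compact rectangle $J\subset T$ there is $c>0$ such that, for $s,t\in J$, $1\le\ell\le N$ and $0<a\le1$,

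B.1. $\ d_X(s,t)\le c^{-1}\sum_k|s_k-t_k|^{H_k(t)}$;

B.2. $\ \operatorname{Var}\big(X(t)\mid X(s):s\in J,\ s_\ell\le t_\ell-a\big)\ge c\,a^{2H_\ell(t)}$.

**Remark 1.1.** The field (1.1) satisfies Condition B on $(0,\infty)^N$. Indeed, B.1 is the upper bound in [12, Lemma 2.2]. The conditioning variables in B.2 depend only on the noise in $\{s_\ell\le t_\ell-a\}$. For small $a$, the noise in $\{t_\ell-a<s_\ell<t_\ell\}\cap[0,t]$ contributes variance at least $ca^{2H_\ell(t)}$, and larger $a$ follow by monotonicity. The Brownian sheet and fractional Brownian sheets are special cases. Condition B also follows from strong local non-determinism with matching increment bounds. It therefore holds for Lévy's fBm [18] and for the linear stochastic heat equation [11].

Put
$$Q(t)=\sum_{\ell=1}^N\frac1{H_\ell(t)},\qquad B(t,r)=\prod_{\ell=1}^N\big[t_\ell-r^{1/H_\ell(t)},\,t_\ell+r^{1/H_\ell(t)}\big].$$
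By Condition B, $B(t,r)$ lies locally between two $d_X$-balls of radii $r^{1+o(1)}$. We write $\dim$ for Hausdorff dimension with respect to $d_X$.

Our results are as follows. The local time of a small ball is determined, up to a subpolynomial factor, by the distance from the level to the extreme values in the ball (Theorem 3.1). The points of $\Gamma_x$ where the local time has upper local dimension $\beta>Q(t)-1$ form, near $t$, a set of dimension
$$\Big(\frac{Q(t)(Q(t)-1)}{\beta}-1\Big)^+ .$$
This holds for all levels at once (Theorem 4.1). The structure function has at most three linear pieces, determined by the extreme values of $Q$ on the level set (Theorem 5.1).

Suppose that all indices equal a constant $\alpha$, as for Lévy's fBm. In Euclidean units, the points of upper local dimension $a$ then have dimension
$$\frac{N(N-\alpha)}{a}-\alpha,\qquad N-\alpha\le a\le\frac{N(N-\alpha)}{\alpha}.$$
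For the two-parameter Brownian sheet this is $3/a-1/2$ on $[3/2,6]$. Setting formally $N=1$ and $\alpha=1/2$ gives the spectrum of Brownian local time.

Three facts drive the proofs. The points where $X$ nearly attains its minimum on a rectangle form very few clusters. When $N\ge2$, a level that is crossed at all is crossed in many parallel slabs, and each slab gives a fresh chance to gain local time. Finally, local minima are abundant, and their values are evenly spread on very fine scales. The first fact is related to Molchan's persistence theorem [13] and to Mönch's study of the maximum of fBm [15]. Our argument needs neither stationarity nor self-similarity.

Section 2 contains the basic estimates. Section 3 relates local times to extreme values. The spectrum is computed in Section 4 and the structure function in Section 5.

Throughout, rectangles are compact unless stated otherwise and have sides parallel to the axes. The letter $c$ denotes positive constants that may change, and $C$ denotes a fixed constant that may be taken arbitrarily large. We set $\dim\varnothing=0$.

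## 2. Preliminaries

Fix rectangles $J_0\subset\operatorname{int}J\subset J\subset T$, and let $\mathcal F^\ell_a$ be the completed $\sigma$-field generated by $\{X(s):s\in J,\ s_\ell\le a\}$. For a rectangle $I\subset J_0$ with center $t^I$, we freeze the exponents:
$$h_\ell=H_\ell(t^I),\qquad Q=Q(t^I),\qquad\theta_\ell=\frac1{Qh_\ell},\qquad\rho(s,t)=\max_\ell|s_\ell-t_\ell|^{h_\ell}.$$
Note that $\sum\theta_\ell=1$. Balls for $\rho$ are written $B_\rho$. A *$w$-box* is a translate of $\prod_\ell[0,w^{1/h_\ell}]$; it has volume $w^Q$. The standard tiling by $w$-boxes is $\mathcal D_w$, and its members are called *tiles*.

We let a parameter $u$ and the diameter of $I$ both tend to zero, at unrelated speeds, and use these conventions.

- An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(u^K)$ for every $K$. Our estimates are uniform in their deterministic parameters, so we may intersect $u^{-C}$ such events.
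- $\Lambda\ge1$ is a deterministic quantity of size $u^{-o(1)}$ that may change from line to line. By diagonalization, a bound that holds w.o.p. with a factor $u^{-\varepsilon}$ for every $\varepsilon>0$ holds w.o.p. with a factor $\Lambda$.
- A *scale* is a number in $[u^C,u^{1/C}]$. A result proved for $u$ applies to any scale. Results on $I$ also hold on an $o(1)$-neighborhood of $I$, with the same $h$.

Since $H$ is continuous, for $s,t\in I$ and $a,w\in[u^C,1]$ we have
$$d_X(s,t)\le\Lambda\max\{\rho(s,t),u^C\},\qquad\operatorname{Var}(X(t)\mid\mathcal F^\ell_{t_\ell-a})\ge a^{2h_\ell}/\Lambda,\tag{2.1}$$
$$B_\rho(t,w/\Lambda)\subset B(t,w)\subset B_\rho(t,\Lambda w).\tag{2.2}$$
By the inequalities of Dudley and Borell, w.o.p.
$$\sup_I|X|\le\Lambda,\qquad|X(s)-X(t)|\le\Lambda\max\{\rho(s,t),u^C\}\quad(s,t\in I).\tag{2.3}$$
The same bounds hold for $\mathbb E[X(\cdot)\mid\mathcal F^\ell_a]$, whose variances and canonical metric are smaller.

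Given a direction $\ell$ and a scale $w$, define the *$w$-slabs* and their filtration by
$$\Sigma_j=\{t:jw^{1/h_\ell}\le t_\ell\le(j+1)w^{1/h_\ell}\},\qquad\mathcal G_j=\mathcal F^\ell_{(j+1)w^{1/h_\ell}}.$$
Put $m_j(t)=\mathbb E[X(t)\mid\mathcal G_{j-2}]$. Compare $t\in I\cap\Sigma_j$ with its projection onto the right face of $\Sigma_{j-2}$, where $m_j=X$. Together with (2.1), this gives
$$w/\Lambda\le\operatorname{Var}(X(t)\mid\mathcal G_{j-2})^{1/2}\le\Lambda w,\qquad\text{and w.o.p. }\sup_{I\cap\Sigma_j}|m_j-X|\le\Lambda w.\tag{2.4}$$

**Remark 2.1.** The Borel–Cantelli lemma turns a statement that holds w.o.p. into an almost sure one in two ways.

(i) Given $\varepsilon>0$ and a fixed $I$ of sufficiently small diameter, almost surely the statement holds with $\Lambda=u^{-\varepsilon}$ for all small dyadic $u$.

(ii) Choose $O(\log^N(1/u))$ cubes of side $1/\log(1/u)$ such that every set that meets $J_0$, and has diameter at most half this side, lies in one of them. There is a deterministic $\Lambda(u)=u^{-o(1)}$ such that, almost surely, for all small dyadic $u$, the statement holds on all these cubes and for all dyadic values of the other scales.

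The first lemma is a multiplicative form of an estimate of Nazarov [17], and the proof is his.

**Lemma 2.2.** *Let $Z_1,\dots,Z_n$ be jointly Gaussian, with arbitrary means and with variances at least $\sigma^2$. Let $F$ be the distribution function of $\min_iZ_i$. Then $F$ is absolutely continuous and, for every $a>0$,*
$$\sigma F'(y)\le(1+a)F(y)+ne^{-a^2/2}\quad\text{for a.e. }y.$$

**Proof.** Delete repeated variables, and write $Z_i=\mu_i-\sigma_i\langle e_i,g\rangle$, with $e_i$ a unit vector and $g$ standard normal. The event $\{\min Z_i\ge y\}$ is the polyhedron $\{\langle e_i,g\rangle\le a_i\text{ for all }i\}$, where $a_i=(\mu_i-y)/\sigma_i$. Let $\varphi$ and $\overline\Phi$ be the standard normal density and tail. Then
$$F'(y)=\sum_i\sigma_i^{-1}\varphi(a_i)\pi_i,\qquad\pi_i=\mathbb P(Z_k>y\text{ for all }k\ne i\mid Z_i=y).$$
The outward normal half-cylinders over the open faces of the polyhedron are disjoint and lie outside it. Their measures are $\pi_i\overline\Phi(a_i)$, so $\sum_i\pi_i\overline\Phi(a_i)\le F(y)$. Now use $\varphi(a_i)\le(1+a)\overline\Phi(a_i)$ when $a_i\le a$, and $\varphi(a_i)\le e^{-a^2/2}$ otherwise. $\square$

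Take $n\le u^{-C}$ and $a=\log(1/u)$, and integrate. For fixed $\varepsilon,K>0$ we get
$$F(y+w)-F(y)\le\Lambda w/\sigma,\tag{2.5}$$
$$F(y+w)\le2F(y)+u^K\quad\text{if }w/\sigma\le u^\varepsilon.\tag{2.6}$$

The next lemma is a version of an inequality of Freedman [5].

**Lemma 2.3.** *Let $\xi_j\ge0$ be $\mathcal G_j$-measurable for $j\le u^{-C}$, with $\mathbb E\xi_j^2\le u^{-C}$. Suppose that w.o.p. $\max_j\xi_j\le b$, where $b\ge u^C$ is deterministic. Put $S=\sum\xi_j$ and $\widehat S=\sum\mathbb E[\xi_j\mid\mathcal G_{j-2}]$. Then w.o.p.*
$$S\le2\widehat S+\Lambda b,\qquad\widehat S\le2S+\Lambda b.$$

**Proof.** Replace $\xi_j$ by $\min(\xi_j,b)$. W.o.p. this leaves $S$ unchanged and, by the Cauchy–Schwarz and Markov inequalities, changes $\widehat S$ by at most $b$. Treat even and odd $j$ separately. For $\theta=\pm1$, convexity shows that the partial products of
$$\exp\big\{\big(\theta\xi_j-(e^\theta-1)\mathbb E[\xi_j\mid\mathcal G_{j-2}]\big)/b\big\}$$
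form a supermartingale. Apply Markov's inequality at the level $\exp(\log^2u)$. $\square$

We now turn to local times.

**Lemma 2.4.** *The field $X$ has a jointly continuous local time. Each $L(x,\cdot)$ is a measure carried by $\Gamma_x$ that does not charge coordinate hyperplanes. For some $\kappa>0$, w.o.p.*
$$|L(x,A)-L(y,A)|\le u^{-1}|x-y|^\kappa\quad\text{for all rectangles }A\subset J\text{ and }|x-y|\le1.\tag{2.7}$$

**Proof.** This follows from Berman's theory [3]; see also [6, §§25–26]. Take successive points $t^1,\dots,t^k$ on a line in direction 1. By Condition B, the correlation matrix of $X(t^1),X(t^2)-X(t^1),\dots,X(t^k)-X(t^{k-1})$ has determinant at least $c^k$. Its least eigenvalue is thus bounded below, uniformly in the line. The increments have variances at least $c|t^j-t^{j-1}|^{2\overline H}$, where $\overline H=\max_JH_1<1$.

The Fourier formulas for the moments of the local time on the line therefore give, for some $\kappa'>0$ and all even $k$, an $L^k$ bound $c_k|x-y|^{\kappa'}$ for increments in the level. They also give an $L^k$ bound $c_ka^{\kappa'}$ on intervals of length $a$. Integrate over the lines with Minkowski's inequality, and apply Kolmogorov's theorem. $\square$

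The same bounds show that $L(x,A)$ is the limit in every $L^k$ of $(2\delta)^{-1}\int_A\mathbf 1\{|X(t)-x|\le\delta\}\,dt$. Hence, if the conditional variances of $X$ on $A$ given $\mathcal G_j$ are bounded below and $p_t$ is the conditional density of $X(t)$, then
$$\mathbb E[L(x,A)\mid\mathcal G_j]=\int_Ap_t(x)\,dt.\tag{2.8}$$

The last lemma uses the geometric mean over directions from [2] and [12, Remark 3.6]. A *block* is a rectangular array of tiles.

**Lemma 2.5.** *Let $r$ and $v$ be scales.*

(a) *W.o.p., $L(x,D)\le\Lambda r^{Q-1}$ for all $x$ and all $r$-boxes $D\subset I$.*

(b) *For each $D\in\mathcal D_r$ fix a rectangle $W_D\subset D$, possibly a single point. W.o.p., for all $x$ and every block of $n_1\times\dots\times n_N$ tiles in $I$, the number of its tiles with $|\min_{W_D}X-x|\le v$ is at most*
$$\Lambda\prod_\ell\big(1+(v/r)^{\theta_\ell}n_\ell^{1-1/Q}\big).\tag{2.9}$$

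**Proof.** (a) Given $t^1,\dots,t^k\in D$, let $g_{\ell,2},\dots,g_{\ell,k}$ be the gaps between their ordered $\ell$th coordinates. By B.2, the covariance determinant of $(X(t^j))_j$ is at least $c^k\prod_jg_{\ell,j}^{2h_\ell(1+\eta)}$, where $\eta=o(1)$. This holds for each $\ell$. Taking the geometric mean with weights $\theta_\ell$ gives
$$\mathbb EL(x,D)^k\le c_k\int_{D^k}\prod_{\ell,j}g_{\ell,j}^{-(1+\eta)/Q}\,dt^1\cdots dt^k\le c_k\,r^{k(Q-1-\eta)}.$$
Apply Markov's inequality with large $k$ to all tiles and to a fine grid of levels. Then use (2.3) and (2.7).

(b) By (2.3) we may replace each $W_D$ by a $u^C$-net, restrict $x$ to a grid, and replace $v$ by $2v$. Order $k$ tiles by their $\ell$th indices, and let $g_{\ell,j}\ge0$ be the gaps between these indices. Condition successively on $\mathcal F^\ell_a$, with $a$ the right edge of the preceding tile. By (2.1) and (2.5), the probability that all $k$ tiles are counted is at most
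$$\Lambda v\prod_{j=2}^k\psi_\ell(g_{\ell,j}),\qquad\psi_\ell(0)=\psi_\ell(1)=1,\quad\psi_\ell(g)=\frac{\Lambda v}{rg^{h_\ell}}\ \ (g\ge2).$$
Take the geometric mean over $\ell$ again. The sum over $k$-tuples of tiles now factorizes over the directions. The $\ell$th factor is at most
$$k!\;n_\ell(\Lambda v)^{\theta_\ell}\Big(2+(\Lambda v/r)^{\theta_\ell}\sum_{g\le n_\ell}g^{-1/Q}\Big)^{k-1}.$$
Since $n_\ell r^{1/h_\ell}\le1$, we have $n_\ell v^{\theta_\ell}\le(v/r)^{\theta_\ell}n_\ell^{1-1/Q}$. So the $k$th moment of the count is at most $c_k$ times the $k$th power of (2.9). Markov's inequality finishes the proof. $\square$

Two cases of (2.9) will be used. Among the tiles that meet a $\rho$-ball of radius $s\in[r,1]$, the count is at most
$$\Lambda\big(1+vr^{-Q}s^{Q-1}\big).\tag{2.10}$$
Among the tiles that meet an $R$-slab in direction 1, where $R\ge r$, it is at most
$$\Lambda(R/r)^{1/h_1}\big(1+vr^{-Q}\big)^{1-\theta_1}.\tag{2.11}$$
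Every statement about minima has a counterpart for maxima, obtained from $-X$.

## 3. Local times: distance to the extreme values

Define the *depth* of a level $x$ in a rectangle $A$ by
$$\Delta(x,A)=\min\Big\{x-\min_AX,\ \max_AX-x\Big\}.$$
If $\Delta(x,A)\le0$, then $L(x,A)=0$ by continuity in $x$.

**Theorem 3.1.** *Assume Condition B. Almost surely, for every compact $K\subset T$,*
$$\frac{\log L(x,B(t,r))}{\log\Delta(x,B(t,r))}-(Q(t)-1)\longrightarrow0\qquad\text{as }r\to0,$$
*uniformly over $t\in K$ and over all $x$ with $\Delta(x,B(t,r))>0$.*

The upper bound for $L$ comes from the following lemma.

**Lemma 3.2.** *W.o.p., for every rectangle $A\subset I$, the set $\{t\in A:X(t)\le\min_AX+u\}$ can be covered by $\Lambda$ $u$-boxes.*

**Proof.** By (2.3), it suffices to treat rectangles that are unions of tiles of $\mathcal D_{u^2}$, with $2u$ in place of $u$. Fix such an $A$, a direction $\ell$, and a level $y\in u\mathbb Z$ with $|y|\le1/u$. Use $w$-slabs with $w=u^{1-\varepsilon}$. Let $M_j$ be the minimum of $X$ over a $u^2$-net of $A\cap\Sigma_j$. By (2.4) and (2.6),
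$$\mathbb P(M_j\le y+4u\mid\mathcal G_{j-2})\le2\,\mathbb P(M_j\le y\mid\mathcal G_{j-2})+u^K.\tag{3.1}$$
Let $\tau$ be the first $j$ with $M_j\le y$, and put
$$\xi_j=\mathbf 1\{M_j\le y+4u,\ \tau>j-2\},\qquad\zeta_j=\mathbf 1\{M_j\le y,\ \tau>j-2\}.$$
Clearly $\sum\zeta_j\le2$. Apply Lemma 2.3 to both sequences and use (3.1). This shows that w.o.p. $\sum\xi_j\le\Lambda$, for all $A$, $\ell$ and $y$ at once.

Now choose $y\in[\min_AX-u,\min_AX)$, so that $\tau=\infty$. Every slab that meets $\{t\in A:X(t)\le\min_AX+2u\}$ has $\xi_j=1$. This set therefore lies in $\Lambda$ slabs in each direction, and hence in $\Lambda$ tiles of $\mathcal D_w$. These are covered by $\Lambda u^{-\varepsilon Q}$ $u$-boxes, and $\varepsilon$ is arbitrary. $\square$

Apply the lemma at the scale $u^\varepsilon w$ and compare volumes. It follows that, for any scale $w$, w.o.p.
$$\max_DX-\min_DX\ge w/\Lambda\qquad\text{for every }w\text{-box }D\subset I.\tag{3.2}$$

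**Lemma 3.3.** *Fix $\varepsilon>0$. W.o.p., for every rectangle $A\subset I$ that contains a $u^{1+\varepsilon}$-box, and every $x$ with $\Delta(x,A)\ge u$,*
$$L(x,A)\ge u^{(1+5\varepsilon)(Q-1)}.$$

**Proof.** Put $u_k=u^{1+k\varepsilon}$ and $w=u^{\varepsilon/4}u_4$. Shrink $A$ to a union of tiles of $\mathcal D_{u^C}$, and move $x$ to $u^C\mathbb Z$. By (2.3) and (2.7), it suffices to prove $L(x,A)\ge w^{Q-1}$ for these polynomially many pairs $(x,A)$. We may assume that $A$ contains a $(u_1/2)$-box and that $\Delta(x,A)\ge u/2$.

*Step 1: a crossing inside a hyperplane.* We find a direction $\ell$ and points $p,p'\in A$ with
$$p_\ell=p'_\ell,\qquad X(p)\ge x+u_2,\qquad X(p')\le x-u_2.\tag{3.3}$$
Take $a,b\in A$ with $X(a)\ge x+u/2$ and $X(b)\le x-u/2$. Choose a $(u_1/2)$-box in $A$ that contains $(a_1,b_2,\dots,b_N)$. By (3.2), it contains a point $e$ with $|X(e)-x|\ge u_2$.

- If $X(e)<x$, take $\ell=1$, $p=(e_1,a_2,\dots,a_N)$ and $p'=e$.
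- If $X(e)>x$, take $\ell=2$, $p=e$ and $p'=(b_1,e_2,b_3,\dots,b_N)$.

The new point is within $\rho$-distance $u_1$ of $a$ or of $b$, so (2.3) gives (3.3). This step needs $N\ge2$.

*Step 2: one trial in each slab.* Fix $A$, $x$ and $\ell$, and use $u_4$-slabs. Call $j$ *active* if some tile of $\mathcal D_w$ contained in $A\cap\Sigma_j$ satisfies $|m_j-x|\le u^{\varepsilon/8}u_4$ throughout. In that case let $D_j$ be the first such tile, and put $\xi_j=L(x,D_j)$. Otherwise put $\xi_j=0$.

These choices are $\mathcal G_{j-2}$-measurable. By (2.4) and (2.8), every active $j$ satisfies
$$\mathbb E[\xi_j\mid\mathcal G_{j-2}]\ge\frac{w^Q}{\Lambda u_4}=\frac{u^{\varepsilon/4}w^{Q-1}}{\Lambda}.$$
By Lemma 2.5(a), w.o.p. $\xi_j\le\Lambda w^{Q-1}$ for all $j$. Lemma 2.3 now shows that w.o.p., for all $A$, $x$ and $\ell$,
$$L(x,A)\ge\sum_j\xi_j\ge w^{Q-1}\big(u^{\varepsilon/4}\Lambda^{-1}\,\#\{\text{active }j\}-\Lambda\big).\tag{3.4}$$

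*Step 3: many slabs are active.* Take $\ell$ from Step 1. In the $\ell$th side of $A$, choose an interval of length $u_3^{1/h_\ell}$ that contains $p_\ell$. At least $u^{-\varepsilon}$ slabs have their $\ell$th side inside this interval.

Move $p$ and $p'$ in direction $\ell$ into any one of these slabs. By (2.3), $X$ takes values above $x+u_2/2$ and below $x-u_2/2$ on $A\cap\Sigma_j$. By (2.4), the continuous function $m_j$ takes values on both sides of $x$ there, so it equals $x$ at some point. This point is within $\rho$-distance $2w$ of a tile of $\mathcal D_w$ contained in $A\cap\Sigma_j$. On that tile $|m_j-x|\le\Lambda w\le u^{\varepsilon/8}u_4$. Thus $j$ is active, and (3.4) gives $L(x,A)\ge w^{Q-1}$. $\square$

**Proof of Theorem 3.1.** Fix $\varepsilon>0$. Cover $K$ by the interiors of finitely many rectangles $I$, small enough for Remark 2.1(i). For small $r$, each $A=B(t,r)$ lies in one of them. Choose a dyadic $u$ with $u\le\Delta(x,A)<2u$.

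The modulus of continuity of $X$ gives $u\le r^{1-o(1)}$ uniformly. So $u\to0$ uniformly, and $A$ contains a $u^{1+\varepsilon}$-box if the rectangles $I$ are small enough. Lemma 3.3 gives $L(x,A)\ge u^{(1+5\varepsilon)(Q-1)}$.

On $\Gamma_x\cap A$, the field is within $2u$ of one of its extreme values on $A$. Lemmas 3.2 and 2.5(a) give $L(x,A)\le cu^{Q-1-2\varepsilon}$. Finally, let $\varepsilon$ and the diameters of the rectangles tend to zero. $\square$

Let $S_x$ denote the support of $L(x,\cdot)$.

**Corollary 3.4.** *Almost surely, for every $x$, the set $S_x$ consists of the points of $\Gamma_x$ that are not local extrema of $X$. A connected open set $U$ meets $S_x$ if and only if $\inf_UX<x<\sup_UX$.*

**Proof.** The first claim follows from Theorem 3.1. Suppose that $U$ misses $S_x$. Then each point of $U$ has a neighborhood on which $X\ge x$, or one on which $X\le x$. Both cannot occur, because $X$ is constant on no open set. By connectedness, one of the two inequalities holds throughout $U$. The converse is clear. $\square$

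## 4. Hausdorff dimensions of the sets of thin points

For $t\in S_x$, the upper local dimension of the local time is
$$\overline\beta(t)=\limsup_{r\to0}\frac{\log L(x,B(t,r))}{\log r}.$$
Define the set of *$\beta$-thin points* by
$$E_x(\beta)=\{t\in S_x:\overline\beta(t)=\beta>Q(t)-1\}.$$

**Theorem 4.1.** *Assume Condition B. Almost surely, the following hold for all $x\in\mathbb R$ and all open sets $U$ that meet $S_x$.*

(i) *We have $\overline\beta(t)\ge Q(t)-1$ on $S_x$, with equality $L(x,\cdot)$-almost everywhere, and*
$$\dim(S_x\cap U)=\sup_{t\in S_x\cap U}(Q(t)-1).$$

(ii) *For every $\beta\in(0,\infty)$, with the convention $\sup\varnothing=0$,*
$$\dim(E_x(\beta)\cap U)=\sup\Big\{\Big(\frac{Q(t)(Q(t)-1)}{\beta}-1\Big)^+:\ t\in S_x\cap U,\ Q(t)-1<\beta\Big\}.$$

By Theorem 3.1,
$$\overline\beta(t)=(Q(t)-1)\,\overline\gamma(t),\qquad\overline\gamma(t):=\limsup_{r\to0}\frac{\log\Delta(x,B(t,r))}{\log r}\ge1.\tag{4.1}$$
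So we must count local extrema whose values are close to $x$. We first show that every tile contains a well-separated local minimum.

Fix a small $\varepsilon>0$, and let $n=\lceil u^{-\varepsilon}\rceil$. For $D\in\mathcal D_u$ and $0\le k\le n$, let $W_k=W_k(D)$ be the concentric copy of $D$ scaled by $(1+k/n)/2$. Put
$$d_k(D)=\min_{\partial W_k}X-\min_{W_k}X.$$

**Lemma 4.2.** *W.o.p., $\max_kd_k(D)\ge u^{1+\varepsilon}$ for every tile $D\in\mathcal D_u$ in $I$.*

**Proof.** Let $\bar h=\max_\ell h_\ell$, which is bounded away from 1. Put $w=un^{-\bar h}$ and $p=\lfloor n^{(1-\bar h)/2}\rfloor$, so that $w\ge u^{1+\varepsilon}$. The boundaries $\partial W_k$ are at $\rho$-distance at least $w/4$ from each other.

The sequence $\mu_k=\min_{W_k}X$ is non-increasing, and $\mu_0-\mu_n\le\Lambda u$. Hence some $k$ satisfies
$$\mu_k-\mu_{k+p}\le\Lambda up/n\le w.$$
Suppose that $d_j(D)<w$ for all $k\le j\le k+p$. Then each of these $p+1$ boundaries contains a point where $X\le\mu_{k+p}+2w$. The points lie in $W_{k+p}$ and are $w/4$-separated. Lemma 3.2 at the scale $2w$ allows at most $\Lambda$ such points, while $p$ grows like a power of $1/u$. This is a contradiction. $\square$

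The next lemma shows that the values of these minima are evenly spread.

**Lemma 4.3.** *Fix $\varepsilon_0>0$, put $\varepsilon_1=\varepsilon_0/(2\max_JQ(\cdot))$, and let $u^{Q-\varepsilon_0}\le v\le u^{1+\varepsilon_0}$. W.o.p., for every rectangle $A\subset I$ and every $x$ with $L(x,A)\ge u^{\varepsilon_1}$, there is a set $Z$ of points, within $\rho$-distance $u$ of $A$ and at $\rho$-distance at least $u$ from each other, such that:*

(a) *$\#Z\ge vu^{-Q}L(x,A)/\Lambda$;*

(b) *every $\rho$-ball of radius $s\le1$ contains at most $\Lambda(1+vu^{-Q}s^{Q-1})$ points of $Z$;*

(c) *each $z\in Z$ minimizes $X$ on $B_\rho(z,u/\Lambda)$ and satisfies $x-3v\le X(z)\le x-v/2$, and $X$ exceeds $x+3v$ somewhere in $B_\rho(z,\Lambda v)$.*

**Proof.** It suffices to prove this with $u^{-c\varepsilon}$ in place of $\Lambda$, for every small $\varepsilon$. Use $R$-slabs in direction 1, where $R$ is comparable to $u^{1-5\varepsilon}$ and each slab is a union of tiles of $\mathcal D_u$. For a tile $D\subset\Sigma_j$ with center $t_D$, let
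$$\sigma^2=\operatorname{Var}(X(t_D)\mid\mathcal G_{j-2}),\qquad g=\big(X(t_D)-m_j(t_D)\big)/\sigma.$$
Fix a level $y\in v\mathbb Z$ with $|y|\le1/u$. We define two $\mathcal G_j$-measurable properties of $D$.

- $D$ is *good* if, for some $k$, we have $y-2v\le\min_{W_k}X\le y-v$ and $d_k(D)\ge u^{1+\varepsilon}/2$.
- $D$ is *near* if $|X(t_D)-y|\le u^{1-\varepsilon}$, the oscillation of $X$ on $D$ is at most $u^{1-\varepsilon}$, $\max_kd_k(D)\ge u^{1+\varepsilon}$, and $|g|\le u^{-\varepsilon}$.

*Step 1: comparison for one tile.* We claim that
$$\mathbb P(D\text{ good}\mid\mathcal G_{j-2})\ge\tfrac18\,vu^{\varepsilon-1}\,\mathbb P(D\text{ near}\mid\mathcal G_{j-2}).\tag{4.2}$$
Write $X=Y+g\phi$, where $\phi(t)=\mathbb E[gX(t)]$. Then $g$ is a standard normal variable independent of $(Y,\mathcal G_{j-2})$. Also $\phi(t_D)=\sigma\ge R/\Lambda$, and on $D$
$$|\phi(t)-\sigma|\le d_X(t,t_D)\le\Lambda u\le\sigma/2.$$

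Condition on $(Y,\mathcal G_{j-2})$. The values of $g$ for which $D$ is near lie in an interval of length $2u^{1-\varepsilon}/\sigma$. If there are none, there is nothing to prove. Otherwise let $g_0$ be one of them, and choose $k$ with $d_k(D)\ge u^{1+\varepsilon}$ when $g=g_0$.

The function $g\mapsto\min_{W_k}(Y+g\phi)$ increases with slopes in $[\sigma/2,2\sigma]$. At $g_0$ it is within $2u^{1-\varepsilon}$ of $y$. It therefore lies in $[y-2v,y-v]$ on an interval of length at least $v/(2\sigma)$, all of whose points are within $\Lambda u^{4\varepsilon}$ of $g_0$. On this interval, $d_k(D)$ differs from its value at $g_0$ by at most $\Lambda u^{1+4\varepsilon}$. So $D$ is good there.

Since $|g_0|\le u^{-\varepsilon}$, the normal density varies by a factor of at most 2 over the two intervals. This proves (4.2).

*Step 2: summation.* Fix a block of tiles. Let $\xi_j$ and $\zeta_j$ be the numbers of its good tiles and near tiles in $\Sigma_j$. Put $\mathcal N=vu^{-Q}$, so that $u^{-\varepsilon_0}\le\mathcal N\le u^{1-Q}$.

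Apply (2.11) with $W_D=W_k(D)$ for each $k$, and then with $W_D=\{t_D\}$. W.o.p.,
$$\xi_j\le u^{-c\varepsilon}\mathcal N^{1-\theta_1},\qquad\zeta_j\le u^{-c\varepsilon}(u^{1-Q})^{1-\theta_1}.$$
Note that $(v/u)(u^{1-Q})^{1-\theta_1}\le\mathcal N^{1-\theta_1}$. Two applications of Lemma 2.3, together with (4.2), show that w.o.p., for all blocks and all $y$,
$$\sum_j\xi_j\ge\tfrac1{32}\,vu^{\varepsilon-1}\sum_j\zeta_j-u^{-c\varepsilon}\mathcal N^{1-\theta_1}.\tag{4.3}$$

Given $A$ and $x$, take the block of tiles that meet $A$, and take $y$ with $|y-x|\le v/2$. By (2.3) and Lemma 4.2, w.o.p. every tile that meets $\Gamma_x$ is near. Lemma 2.5(a) then gives
$$\sum_j\zeta_j\ge u^{1-Q}L(x,A)/\Lambda.$$
Since $\theta_1\ge1/Q$, we have $\mathcal N^{-\theta_1}\le u^{2\varepsilon_1}$. For small $\varepsilon$, the last term in (4.3) is therefore negligible. There are at least $u^{2\varepsilon}\mathcal NL(x,A)$ good tiles.

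*Step 3: the set $Z$.* Keep a fraction $2^{-N}$ of the good tiles, no two of them adjacent. In each, take a minimizer $z$ of $X$ on the corresponding $W_k$. This gives (a), and (2.10) gives (b).

Since $d_k(D)\ge u^{1+\varepsilon}/2$, (2.3) gives $B_\rho(z,u^{1+2\varepsilon})\subset W_k$. By (3.2), the oscillation of $X$ on the smaller ball $B_\rho(z,u^{-\varepsilon}v)$ exceeds $6v$. Its minimum there is $X(z)$. This proves (c). $\square$

From now on we use the preceding estimates in the almost sure form of Remark 2.1(ii).

**Proof of Theorem 4.1.** *Upper bounds.* Let $V\subset T$ be a rational cube, let $Q_V=\max_VQ(\cdot)$, and let $\gamma>0$ be rational. Put
$$F_r=\{t\in V\cap\Gamma_x:\Delta(x,B(t,r))\le r^\gamma\}.$$
By (2.2), we can choose a dyadic $u=r^{1+o(1)}$ such that each $B(t,r)$ contains the tiles of $\mathcal D_u$ that contain $t$. If such a tile $D$ meets $F_r$, then $\min_DX$ or $\max_DX$ is within $r^\gamma$ of $x$. By (2.10), uniformly in $x$,
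$$F_r\text{ meets at most }r^{-o(1)}\big(1+r^{\gamma-Q_V}\big)\text{ tiles.}\tag{4.4}$$

By Lemma 3.2, for each of these tiles, $\Gamma_x\cap D$ is covered by $r^{-o(1)}$ sets of $d_X$-diameter $r^{\gamma-o(1)}$. A point with $\overline\gamma(t)>\gamma$ belongs to $F_r$ for infinitely many dyadic $r$. Hence, for all $x$,
$$\dim\{t\in S_x\cap V:\overline\gamma(t)>\gamma\}\le(Q_V/\gamma-1)^+.\tag{4.5}$$
Cover $E_x(\beta)\cap U$ by countably many small cubes that meet it. Then (4.1) and (4.5) give the upper bound in (ii). Letting $\gamma\uparrow1$ in (4.5) gives the upper bound in (i).

By Lemma 2.5(a), $L(x,B(t,r))\le r^{Q(t)-1-o(1)}$. So any subset of $V$ with positive $L(x,\cdot)$-measure has dimension at least $\min_VQ(\cdot)-1$. This gives the lower bound in (i). For $\gamma>1$ and small $V$, it also shows that the set in (4.5) is null. Part (i) follows.

*Lower bound in (ii): the construction.* What follows is deterministic, so it applies to all $x$, $\beta$ and $U$ at once. Write
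$$f(t)=\frac{Q(t)(Q(t)-1)}{\beta}-1.$$
Let $t^0\in S_x\cap U$ satisfy $Q(t^0)-1<\beta$ and $f(t^0)>0$. Choose a small neighborhood $U'\subset U$ of $t^0$ and a rational $\varepsilon_0>0$ such that, on $U'$,
$$1+2\varepsilon_0<\frac{\beta}{Q(t)-1}<Q(t)-2\varepsilon_0.$$
Choose a function $M(s)\le\log(1/s)$ that tends to infinity as $s\to0$, so slowly that $\Lambda(u)=s^{-o(1)}$ when $u$ is comparable to $s^{M(s)}$.

We build a tree of boxes $B(y,s)$, called *nodes*, that satisfy
$$L(x,B(y,s))\ge s^{Q(y)-1+o(1)}.\tag{4.6}$$
Given a node, apply Lemma 4.3 with $A=B(y,s)$, with $u$ dyadic and comparable to $s^{M(s)}$, and with $v$ dyadic and comparable to $u^{\beta/(Q(y)-1)}$. For small $s$, the box $A$ lies in one of the cubes of Remark 2.1(ii), and $L(x,A)\ge u^{\varepsilon_1}$.

The children of the node are the boxes $B(z,s')$, $z\in Z$, where $s'=\Lambda v$ is chosen so that they contain the last ball in Lemma 4.3(c). The level $x$ has depth at least $v/2$ in each child. By Theorem 3.1, the children satisfy (4.6).

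To obtain a root, note that $L(x,\cdot)$ charges every neighborhood of $t^0$. For small $u$, the pigeonhole principle gives a cube $A$ near $t^0$, of diameter $1/(2\log(1/u))$, with
$$L(x,A)\ge c\,(\log(1/u))^{-N}\ge u^{\varepsilon_1}.\tag{4.7}$$
Apply Lemma 4.3 to $A$, and take one of the resulting boxes as the root.

The boxes $B(z,2s')$ lie in $B(y,2s)$, and they are at $\rho$-distance at least $u/2$ from each other. The tree therefore defines a Cantor set $\mathcal C\subset S_x\cap U'$. Let $\mu$ be the probability measure on $\mathcal C$ that divides the mass of each node equally among its children.

*Lower bound in (ii): the estimates.* Fix $t\in\mathcal C$. Let $B(y_k,s_k)$ be its ancestors, $\mu_k$ their masses, and $u_k,v_k$ the scales used to produce their children. Write $Q=Q(t)$ and $\gamma=\beta/(Q-1)$. Then
$$s_k=u_k^{o(1)},\qquad v_k=u_k^{\gamma+o(1)},\qquad s_{k+1}=u_k^{\gamma+o(1)}.$$
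By Lemma 4.3(c), $X\ge x-3v_k$ on $B(t,r_k)$ for some $r_k=u_k^{1+o(1)}$. Hence $\overline\gamma(t)\ge\gamma$, that is, $\overline\beta(t)\ge\beta$.

By Lemma 4.3(a) and (4.6),
$$\mu_{k+1}\le\mu_k\,u_k^Qv_k^{-1}s_k^{1-Q-o(1)}.\tag{4.8}$$
In particular $\mu_{k+1}\le s_{k+1}^{f(t)+o(1)}$, because $f(t)=Q/\gamma-1$.

Let $s_{k+1}\le s\le s_k$. By the separation of the nodes, $B(t,s)$ meets only the part of $\mathcal C$ that descends from $B(y_k,s_k)$. Lemma 4.3(b), the choice of $M$, and (4.8) give
$$\mu(B(t,s))\le s_k^{-o(1)}\mu_{k+1}\big(1+v_ku_k^{-Q}s^{Q-1}\big)\le s_k^{-o(1)}\big(\mu_{k+1}+\mu_k(s/s_k)^{Q-1}\big)\le s^{f(t)+o(1)}.$$
The last step uses $f(t)\le Q-1$.

By the mass distribution principle, any subset of a cube $V$ with positive $\mu$-measure has dimension at least $\min_Vf$. Let $\delta>0$. For small $V$, (4.5) shows that $\{t\in S_x\cap V:\overline\beta(t)>\beta+\delta\}$ has smaller dimension than this, so it is $\mu$-null. Thus $\mu$ is carried by $E_x(\beta)$, and
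$$\dim(E_x(\beta)\cap U)\ge\inf_{U'}f.$$
Shrinking $U'$ to $t^0$ completes the proof. $\square$

## 5. Structure functions of the level sets

Let $U$ be open with compact closure in $T$, and let $q\in\mathbb R$. Define the partition sum
$$\mathcal Z_q(r)=\sup\sum_iL(x,B(t^i,r))^q,$$
where the supremum is over disjoint families of boxes with centers $t^i\in S_x\cap U$. The *structure function* of the level set in $U$ is
$$\tau(q)=\lim_{r\to0}\frac{\log\mathcal Z_q(r)}{\log r},$$
provided that the limit exists.

**Theorem 5.1.** *Assume Condition B and fix $x\in\mathbb R$. Almost surely, $S_x=\Gamma_x$ and $\overline\beta(t)\le Q(t)(Q(t)-1)$ for all $t\in\Gamma_x$. Moreover, for every $U$ as above that meets $\Gamma_x$ and every $q$, the limit $\tau(q)$ exists and*
$$\tau(q)=\begin{cases}(q-1)(Q_--1),&q\ge1,\\[2pt](q-1)(Q_+-1),&-1/(Q_+-1)\le q\le1,\\[2pt]q\,Q_+(Q_+-1),&q\le-1/(Q_+-1),\end{cases}$$
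*where $Q_-$ and $Q_+$ are the infimum and supremum of $Q(t)$ over $\Gamma_x\cap U$.*

**Proof.** Put $\chi(t,\gamma)=\gamma-Q(t)+q\gamma(Q(t)-1)$. This is affine in $\gamma$. It equals $(q-1)(Q(t)-1)$ at $\gamma=1$, and $qQ(t)(Q(t)-1)$ at $\gamma=Q(t)$. The claimed value of $\tau(q)$ is therefore
$$\tau_*=\inf\{\chi(t,\gamma):t\in\Gamma_x\cap U,\ 1\le\gamma\le Q(t)\}.$$

Let $V$ be a rational cube, and let $\gamma>Q_V$. Apply (2.5) to a fine net in each tile of $\mathcal D_u$ that meets $V$. The probability that some such tile has an extreme value within $u^\gamma$ of $x$ is at most $u^{\gamma-Q_V-o(1)}$. By the Borel–Cantelli lemma and the modulus of continuity, almost surely
$$r^{Q_V+o(1)}\le\Delta(x,B(t,r))\le r^{1-o(1)}\quad\text{uniformly in }t\in\Gamma_x\cap V.\tag{5.1}$$
With Corollary 3.4 and (4.1), this proves the first two claims.

Fix $\varepsilon>0$. Cover $\Gamma_x\cap U$ by finitely many rational cubes $V$ that meet it and on which $Q(\cdot)$ varies by at most $\varepsilon$. Consider a disjoint family of boxes with centers in one such $V$. By (5.1), we can sort them into finitely many classes according to
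$$r^{\gamma+\varepsilon}<\Delta(x,B(t^i,r))\le r^\gamma,\qquad1-2\varepsilon\le\gamma\le Q_V+2\varepsilon,$$
with $\gamma$ rational. Disjoint boxes contain different tiles. By (4.4), a class has at most $r^{\gamma-Q_V-O(\varepsilon)}$ members. By Theorem 3.1, each member has local time $r^{\gamma(Q_V-1)+O(\varepsilon)}$. Hence $\mathcal Z_q(r)\le r^{\tau_*-O(\varepsilon)}$ for all small $r$.

For the reverse inequality, take $t^0\in\Gamma_x\cap U$ and $1<\gamma<Q(t^0)$. Let $\varepsilon$ be small, and work in a neighborhood of $t^0$ on which $Q(\cdot)$ varies by at most $\varepsilon$. Given a small $r$, choose dyadic numbers $u$ comparable to $r^{1-\varepsilon}$ and $v$ comparable to $u^\gamma$. Apply Lemma 4.3 to a cube $A$ as in (4.7). It gives at least $r^{\gamma-Q(t^0)+O(\varepsilon)}$ points $z$.

By Lemma 4.3(c), each ball $B_\rho(z,\Lambda v)$ contains a point $y\in\Gamma_x$, and
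$$B_\rho(z,\Lambda v)\subset B(y,r)\subset B_\rho(z,u/\Lambda).$$
These boxes $B(y,r)$ are disjoint, and $x$ has depth between $v/2$ and $3v$ in each of them. Theorem 3.1 gives
$$\mathcal Z_q(r)\ge r^{\chi(t^0,\gamma)+O(\varepsilon)}.$$
Let $\varepsilon\to0$, and optimize over $t^0$ and $\gamma$. $\square$

**Remark 5.2.** Of the two corners of $\tau$, the one at $q=1$ comes from the variation of $H$. The one at $q=-1/(Q_+-1)$ comes from local extrema, and is present even when $H$ is constant. In that case the Legendre transform $\inf_q(q\beta-\tau(q))$ equals $Q-\beta/(Q-1)$ on $[Q-1,Q(Q-1)]$. In the interior of this interval it is strictly larger than the spectrum $Q(Q-1)/\beta-1$. So the multifractal formalism fails, as it does for the measures in [8].

**Remark 5.3.** Our results concern real-valued fields, and we have not treated fields with values in $\mathbb R^d$ for $d\ge2$. There the two extreme values are replaced by the boundary of the image. The theorem of Klenke and Mörters [9] suggests that the spectrum then involves intersection exponents and has no comparable closed form.
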